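# The Eyring–Kramers Law at Vanishing Friction: The Threshold $\varepsilon^d$ in Chaotic Wells

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how small the friction $\gamma$ can be, relative to the temperature $\varepsilon$, before the Eyring–Kramers law fails for Langevin dynamics in dimension $d\ge2$. For every potential, the law fails unless $\gamma/\varepsilon^d\to\infty$. We prove that this condition is also sufficient when the separatrix of the saddle passes through a typical point of a chaotic region of the Hamiltonian flow. The ratio of the true rate to the Eyring–Kramers rate is then of order $\min\{1,\gamma/\varepsilon^d\}$, as predicted by Borkovec and Berne. The chaos hypothesis involves one energy surface and times of order $\log(1/\varepsilon)$, and requires neither ergodicity nor mixing. Unconditionally, any well can be modified near its saddle so that the same scaling law holds up to a factor $\varepsilon^\beta$, with $\beta>0$ arbitrarily small.

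## 1. Introduction

Langevin dynamics is the standard model of a thermally activated reaction, and it underlies many sampling and optimization algorithms. For a potential $U$ on $\mathbb R^d$ it reads
$$dq=p\,dt,\qquad dp=-\nabla U(q)\,dt-\gamma p\,dt+\sqrt{2\gamma\varepsilon}\,dB. \tag{1.1}$$
Let $m$ be the bottom of a well and $\sigma$ the saddle through which it is left. Write $H_m,H_\sigma$ for the Hessians and $-\omega^2$ for the negative eigenvalue of $H_\sigma$. For fixed $\gamma$, Lee, Ramil and Seo [LRS] proved that the mean transition time is asymptotic to $(\omega/\omega_\gamma)T_{\rm EK}$, where
$$T_{\rm EK}=\frac{2\pi}{\omega}\sqrt{\frac{|\det H_\sigma|}{\det H_m}}\;e^{(U(\sigma)-U(m))/\varepsilon},\qquad \omega_\gamma=\frac{\sqrt{\gamma^2+4\omega^2}-\gamma}{2}.$$
Spectral versions appear in [HHS, BLM]. Overdamped diffusions are treated in [BEGK, LMS] and, for a class without Gibbs measure, in [Ne].

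Wang and Zhu [WZ] proved the corresponding law for the third-order Langevin diffusion, and showed that its prefactor is smaller at equal friction. In both models the unstable rate is less than $\omega$ and tends to $\omega$ as $\gamma\downarrow0$. Thus $T_{\rm EK}$, the value given by transition state theory, is the best that either formula offers. Lowering the friction in (1.1) recovers everything gained by raising the order, as long as the formula remains valid. The question is how long it remains valid.

For $d=1$, Kramers [Kr] argued that it breaks down at $\gamma\asymp\varepsilon$, below which the rate is limited by the diffusion of energy; see also [MM]. For strongly coupled degrees of freedom, Borkovec and Berne [BB] predicted that this *turnover* moves down to $\gamma\asymp\varepsilon^d$; see also [HP, HTB]. A trajectory that has just entered the well needs time $\varepsilon/\gamma$ to lose its excess energy. If it wanders over the whole energy surface, it needs time $\varepsilon^{1-d}$ to find the exit again. These two times agree when $\gamma=\varepsilon^d$.

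That argument assumes that the dynamics is statistical on each energy surface, which is false for separable potentials and doubtful for smooth potentials in general. To our knowledge, the prediction has not been proved for (1.1) with any potential in dimension $d\ge2$.

### Reduction strategy

The ratio $\kappa$ of the true rate to $1/T_{\rm EK}$ is essentially the probability that a trajectory entering through the saddle is captured by the well. Such trajectories form a tube of radius $\sqrt\varepsilon$ around the separatrix. We show that hyperbolicity stretches this tube so that, after time $O(\log(1/\varepsilon))$, the noise has given it a density comparable at most to the uniform density on an energy layer of width $\varepsilon$. Invariance of the Gibbs measure then bounds the return rate at all later times, whatever the Hamiltonian flow does.

### Contributions

- For every potential, $T_{\rm EK}$ is not the asymptotic mean escape time unless $\gamma/\varepsilon^d\to\infty$ (Theorem 2.5).
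- If the separatrix is chaotic, this condition is also sufficient, and $\kappa\asymp\min\{1,\gamma/\varepsilon^d\}$ (Theorem 2.6).
- Without any unproved hypothesis, a local modification of any well gives $\kappa\ge\varepsilon^\beta\min\{1,\gamma/\varepsilon^d\}$ (Theorem 2.7). The exponent $d$ is therefore optimal in every dimension.

### Technical novelty relative to fixed friction

At fixed friction the prefactor is determined at the saddle. Here a trajectory may cross the well polynomially many times before it is captured. Averaging [FW] and density estimates for weakly damped Hamiltonian systems [EHL] work on the time scale $1/\gamma$, which is too long for this problem.

The idea that chaos amplifies weak noise in logarithmic time is familiar in physics [ZP]. Our version, Proposition 4.1, builds on the Bowen–Ruelle volume lemma [BR], its use for random perturbations by Kifer [Ki], and Pesin theory [BP]. Its new feature is a density bound that is sharp up to a constant, under finite-time non-uniform hyperbolicity alone.

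### Organization

Section 2 states the results and proves the upper bounds. Section 3 treats the loss of energy and the passage through the saddle. Section 4 proves the main theorem, Section 5 constructs the unconditional examples, and Section 6 concludes. Three appendices contain the deferred proofs.

## 2. Setting, Main Results, and Capacity Framework

### 2.1 Assumptions

Write $z=(q,p)$, $H=U(q)+|p|^2/2$ and $z_\sigma=(\sigma,0)$. Let $X=(p,-\nabla U)$ be the Hamiltonian vector field and $\varphi_t$ its flow.

**Assumption 2.1 (Well and saddle).** We have $d\ge2$, $U\in C^\infty(\mathbb R^d)$ and $U(q)\ge c|q|-C$. There is a bounded smooth domain $\Omega$ with the following properties.

1. The point $\sigma\in\partial\Omega$ is a nondegenerate critical point of index one, and $U>h:=U(\sigma)$ on $\partial\Omega\setminus\{\sigma\}$.
2. Near $\sigma$ we have $\Omega=\{q_1>0\}$, where $q_1$ is the coordinate of $q-\sigma$ along the unstable eigenvector of $H_\sigma$.
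3. The only critical point in $\overline\Omega$ at level $h$ is $\sigma$, and $\Omega\cap\{U<h\}$ is connected.
4. The minimum of $U$ on $\overline\Omega$ is attained at a single nondegenerate point $m$.

The surface $\mathcal M=\{q\in\Omega,\ H=h\}$ is invariant under $\varphi_t$ and has finite Liouville measure. The *separatrix* is the branch of the unstable manifold of $z_\sigma$ that lies in $\mathcal M$.

For $z\in\mathcal M$, let $N_z$ be the orthogonal complement of $X(z)$ and $\nabla H(z)$. It is a symplectic space, identified with $\ker dH/\mathbb RX$. Let $M_s$ be the cocycle that $D\varphi_s$ induces on $N$.

Let $\mathcal R(\chi,\eta,\ell,t)$ be the set of $z\in\mathcal M$ with the following two properties along the points $z_k=\varphi_kz$, for integers $|k|\le t$. First, $|X(z_k)|\ge\ell^{-1}e^{-\eta|k|}$. Second, there is an invariant splitting $N=N^s\oplus N^u$ into Lagrangian subspaces whose projections at $z_j$ satisfy, for $|j|,|k|\le t$,
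$$\|M_{k-j}P^s_j\|\le\ell e^{\eta|j|-\chi(k-j)}\ \ (k\ge j),\qquad \|M_{k-j}P^u_j\|\le\ell e^{\eta|j|-\chi(j-k)}\ \ (k\le j).$$
This is a finite-time Pesin set. Applying $\varphi_s$ with $|s|\le1$ only multiplies $\ell$ by a constant.

**Definition 2.2.** A point $x\in\mathcal M$ is *chaotic* if there is $\chi>0$ such that for all $\eta,\vartheta>0$ there is $\ell$ with the following property. For every small $r$, there is an integer $t$ with $4d\le\chi t/\log(1/r)\le8d$ such that $\varphi_t$ maps a proportion at least $1-\vartheta$ of $\mathcal M\cap B(x,r)$ into $\mathcal R(\chi,\eta,\ell,t)$.

**Assumption 2.3 (Chaotic separatrix).** The separatrix contains a chaotic point.

The next proposition, proved in Appendix C, shows that this holds when the separatrix meets a typical point of a chaotic region. The rest of $\mathcal M$ may contain invariant tori.

**Proposition 2.4.** *Almost every point of $\mathcal M$ at which all Lyapunov exponents of $M$ are nonzero is chaotic.*

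### 2.2 Notation and Conventions

The process $Z$ solving (1.1) has generator $L=X-\gamma p\cdot\nabla_p+\gamma\varepsilon\Delta_p$. It is ergodic for $\pi=\mathcal Z^{-1}e^{-H/\varepsilon}dz$. Constants $c,C$ never depend on $\varepsilon$ or $\gamma$, and $\gamma\le1$ throughout.

Fix any $a_0>0$ such that $U|_{\overline\Omega}$ has no critical value in $[h-a_0,h)$. The core of the well and its exterior are
$$A=\{q\in\Omega,\ H<h-a_0\},\qquad \mathcal E=\{q\notin\overline\Omega\}.$$
Let $A'$ be an open set at positive distance from $A$. A *transition* from $A$ to $A'$ is a time interval from a last exit from $A$ to the next entrance into $A'$. Let $\nu(A,A')$ be the mean number of transitions per unit time in equilibrium, as in [VT]. It plays the role of a capacity, and $\nu(A,A')=\nu(A',A)$ because the two kinds of transition alternate.

The path $q$ is $C^1$. By Bulinskaya's lemma and Kac's counting formula [AW], it crosses $\partial\Omega$ transversally, and the intensity of outward crossings is at most the flux measure $\mathcal Z^{-1}(p\cdot n)_+e^{-H/\varepsilon}dS\,dp$. By Laplace's method, the total flux is
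$$\nu_0=(1+o(1))\,\mathcal Z^{-1}e^{-h/\varepsilon}\,\frac{(2\pi\varepsilon)^d\,\omega}{2\pi\sqrt{|\det H_\sigma|}}. \tag{2.1}$$
The *transmission coefficient* is $\kappa=\nu(A,\mathcal E)/\nu_0\le1$.

The *mean escape time* $\mathcal T$ is the long-run average of the time from a first entrance into $A$, after a visit to $\mathcal E$, until the next entrance into $\mathcal E$. By the ergodic theorem, $\nu(A,\mathcal E)\,\mathcal T$ lies between $\pi(A)$ and $\pi(\Omega\times\mathbb R^d)$. Hence, uniformly in $\gamma$,
$$\mathcal T=(1+o(1))\,T_{\rm EK}/\kappa. \tag{2.2}$$

### 2.3 Main Results

**Theorem 2.5 (Universal upper bounds).** *Under Assumption 2.1, as $\varepsilon\to0$ and uniformly in $\gamma$,*
$$\kappa\le(1+o(1))\,\frac{d\,\mathcal V\sqrt{|\det H_\sigma|}}{(2\pi)^{d-1}\omega}\,\frac{\gamma}{\varepsilon^d},\qquad \kappa\le1-e^{-C\gamma/\varepsilon^d}+o(1),$$
*where $\mathcal V$ is the volume of $\{q\in\Omega,\ H<h\}$.*

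**Theorem 2.6 (Sharp friction threshold).** *Suppose Assumptions 2.1 and 2.3 hold.*

1. *As $\varepsilon,\gamma\to0$,*
$$\mathcal T=(1+o(1))\,T_{\rm EK}\quad\Longleftrightarrow\quad\gamma/\varepsilon^d\to\infty.$$
2. *For all sufficiently small $\varepsilon$ and $\gamma$,*
$$c\min\{1,\gamma/\varepsilon^d\}\le\kappa\le C\min\{1,\gamma/\varepsilon^d\}.$$
3. *Suppose a disjoint domain $\Omega'$ on the other side of $\sigma$ also satisfies both assumptions, with core $A'$, and that $\{H<h-a_0\}=A\cup A'$. Then both conclusions also hold with $A'$ in place of $\mathcal E$, that is, for transitions between the two wells.*

**Theorem 2.7 (Unconditional examples).** *Let $U$ satisfy Assumption 2.1 and let $\beta>0$. One can modify $U$ in an arbitrarily small neighborhood of $\sigma$, preserving Assumption 2.1 and $T_{\rm EK}$, so that for all sufficiently small $\varepsilon$ and $\gamma$,*
$$\varepsilon^\beta\min\{1,\gamma/\varepsilon^d\}\le\kappa\le C\min\{1,\gamma/\varepsilon^d\}.$$

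**Remark 2.8 (Scope).** We cannot verify Assumption 2.3 for any particular potential. The difficulty is akin to proving positive metric entropy for the standard map. Theorem 2.7 avoids it at the cost of the factor $\varepsilon^\beta$. Some dynamical hypothesis is necessary, by Remark 2.10. Also, $\mathcal T$ is an equilibrium average, and we do not treat a prescribed starting point.

### 2.4 Capacity Bounds

The following comparison is proved in Appendix A. It is in the spirit of the non-reversible Dirichlet principle [LMS] and of the bounds on effective diffusivities in [AM].

**Lemma 2.9.** *The map $\gamma\mapsto\nu(A,A')/\gamma$ is nonincreasing. Moreover, let $f$ be bounded and locally Lipschitz, with $Xf=0$, $f=0$ on $A$ and $f=1$ on $A'$. Then*
$$\nu(A,A')\le\gamma\varepsilon\int|\nabla_pf|^2\,d\pi.$$

*Proof of Theorem 2.5.* Let $g(E)$ equal $0$ for $E\le h-a_0$ and $1$ for $E\ge h$, and let it be affine in $e^{E/\varepsilon}$ in between. Take $f=g(H)$ over $\Omega$ and $f=1$ elsewhere. By the divergence theorem, $\int|p|^2\delta(H-E)\,dz=d\operatorname{Vol}\{H<E\}$, also when restricted to $q\in\Omega$. Lemma 2.9 therefore gives
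$$\nu(A,\mathcal E)\le(1+o(1))\,\gamma d\,\mathcal V\mathcal Z^{-1}e^{-h/\varepsilon}.$$
Together with (2.1), this is the first bound.

For the second bound we may assume that $\gamma/\varepsilon^d$ is bounded. Let $y\ge0$ be bounded. A transition from $A$ to $\mathcal E$ either crosses $\partial\Omega$ with $H\le h+y\varepsilon$, or contains a transition from $A$ to $\{H>h+y\varepsilon\}$.

Under the normalized flux measure, $(H-h)/\varepsilon$ converges in law to a Gamma variable of shape $d\ge2$. So the first kind has frequency at most $(1-(1+y)e^{-y}+o(1))\nu_0$.

For the second kind, take $f$ affine in $H$ between $h+(y-1)\varepsilon$ and $h+y\varepsilon$, and constant outside. Lemma 2.9 bounds the frequency by $C(\gamma/\varepsilon^d)e^{-y}\nu_0$. The choice $y=C\gamma/\varepsilon^d$ finishes the proof. ∎

**Remark 2.10 (Separable wells).** Suppose that $U=U_1(q_1)+U_2(q_2,\dots,q_d)$, where $U_2$ is confining and has a unique nondegenerate minimum, of value $0$, attained at $\sigma$. Over $\Omega$, let $f$ be the maximum of $g(U_1+p_1^2/2)$ and a function of $H$ that rises from $0$ at $h+c/2$ to $1$ at $h+c$. Lemma 2.9 gives $\kappa\le C\gamma/\varepsilon$. For $\gamma\le\varepsilon^d$, the modification in Theorem 2.7 thus multiplies the escape rate by at least $c\,\varepsilon^{1-d+\beta}$.

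## 3. Energy Descent and Saddle Passage

Let $T_A$ and $T_\partial$ be the hitting times of $A$ and $\partial\Omega\times\mathbb R^d$. Define the capture probability $u(z)=\mathbb P_z(T_A<T_\partial)$, and put $\delta=\sqrt{\gamma\varepsilon}$.

### 3.1 Energy Descent

We use the usual corrected energy $V=H+c_0\gamma\,p\cdot\nabla U$. For small $c_0$, on $\overline\Omega\times\mathbb R^d$,
$$LV\le-c\gamma|X|^2+\gamma\varepsilon d,\qquad|\nabla_pV|^2\le2|X|^2.$$
Hence there are $\lambda,c_1>0$ such that
$$Y_s=\exp\Big(\frac{\lambda V(Z_s)}{\varepsilon}+\gamma\int_0^s\Big(\frac{c_1|X|^2}{\varepsilon}-\lambda d\Big)\Big)$$
is a supermartingale up to time $T_\partial$. Since $U\ge h+c|q-\sigma|^2$ on $\partial\Omega$, we also have $V\ge h$ over $\partial\Omega$ when $c_0$ is small.

**Lemma 3.1.** *If $q\in\Omega$ and $V(z)\le h-K_1\varepsilon$, then $u(z)\ge1-Ce^{-\lambda K_1}$.*

*Proof.* Over $\overline\Omega$, the only equilibrium outside $A$ with energy at most $h$ is $z_\sigma$. It is nondegenerate, so $|X|^2\ge c(h-V)$ outside $A$. For a large constant $K_0$, the integrand in $Y$ is therefore at least $1$ on $\{V<h-K_0\varepsilon\}\setminus A$. The exit time from this set is then finite, and optional stopping bounds the probability of reaching $\{V=h-K_0\varepsilon\}$ first by $e^{\lambda(K_0-K_1)}$. ∎

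**Proposition 3.2 (Capture of a spread-out measure).** *Let $\gamma\le\varepsilon$ and $\iota=\varepsilon^d/\gamma+\varepsilon$. Let $\mathfrak m$ be a measure on $\Omega\times\mathbb R^d$ with*
$$|\mathfrak m|\le C_0,\qquad\mathfrak m\le C_0\varepsilon^{-1}\mathrm{Leb},\qquad\int e^{(H-h)/\varepsilon}d\mathfrak m\le C_0,$$
*where $|\mathfrak m|$ is its mass. Then for every $\vartheta>0$,*
$$\int u\,d\mathfrak m\ge(1-\vartheta)|\mathfrak m|-C(C_0,\vartheta)\,\iota^{1/5}.$$

*Proof.* We may assume that $\iota$ is small. Choose $K_1$ so that Lemma 3.1 gives $u\ge1-\vartheta$ on $\{V\le h-K_1\varepsilon\}$.

Discard the part of $\mathfrak m$ on $\{H>h+\frac\varepsilon4\log(1/\iota)\}$, whose mass is at most $C_0\iota^{1/4}$. The remainder is bounded by
$$C_0\,\iota^{-1/4}\varepsilon^{-1}\mathcal Ze^{h/\varepsilon}\,\pi,$$
and this bound persists at all later times. Put $\rho=\iota^{1/4}$ and $T=K_2\,\varepsilon\log(1/\iota)/(\gamma\rho^2)$. We estimate three events.

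*Return.* By (2.1), the paths with $T_\partial\le T$ have mass at most $C\iota^{-1/4}\varepsilon^{d-1}T\le CK_2\iota^{1/4}\log(1/\iota)$.

*Slow motion.* Let $\mathcal S=\{q\in\Omega,\ |X|<\rho,\ V>h-K_1\varepsilon\}$. Up to an exponentially small contribution from higher equilibria, $\mathcal S$ lies within $C\rho$ of $z_\sigma$. In Morse coordinates, the image under $H$ of Lebesgue measure on that ball has density at most $C\rho^{2d-2}\le C\rho^2$. Hence $\mathcal Ze^{h/\varepsilon}\pi(\mathcal S)\le C\varepsilon\rho^2$. The paths that spend more than time $T/2$ in $\mathcal S$ therefore have mass at most $C\iota^{1/4}$.

*No descent.* On any other path with $V>h-K_1\varepsilon$ throughout $[0,T]$, we have $\int_0^T|X|^2\ge\rho^2T/2$. Since $\rho^2\ge\sqrt\varepsilon$, this forces $Y_T/Y_0\ge1/\iota$ when $K_2$ is large. These paths have mass at most $C_0\iota$.

Every remaining path reaches $\{V\le h-K_1\varepsilon\}$ before $T_\partial$. The strong Markov property concludes the proof. ∎

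### 3.2 Saddle Passage

Fix a point $x$ on the separatrix. Choose Darboux flow-box coordinates $(w,\tau,e)$ centered at $x$, with $w\in\mathbb R^{2d-2}$, $e=H-h$ and $X=\partial_\tau$. For $K\ge1$ let
$$\Sigma_K=\{q\in\partial\Omega,\ p_1\ge\sqrt\varepsilon/K,\ H\le h+K\varepsilon\}.$$
The share of the inward flux carried by $\Sigma_K$ tends to $1$ as $\varepsilon\to0$ and then $K\to\infty$.

Fix a small $\tau_0>0$. Let $B_K$ consist of the points with $0\le\tau\le\tau_0$ on the first passage through the chart of the Hamiltonian orbits issued from $\Sigma_K$. Set $\mu_K=\mathbf 1_{B_K}\pi/(\tau_0\nu_0)$.

**Lemma 3.3.** *We have $B_K\subset\{|w|\le C_K\sqrt\varepsilon,\ 0\le e\le K\varepsilon\}$ and $\mu_K\le C\tau_0^{-1}\varepsilon^{-d}\mathrm{Leb}$. The mass of $\mu_K$ is the share of the flux carried by $\Sigma_K$. If $\gamma/\varepsilon\to0$, then*
$$\kappa\ge(1-o(1))\int u\,d\mu_K.$$

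*Proof.* **Step 1 (Hamiltonian orbits).** Near $z_\sigma$, complete $\xi=p_1+\omega q_1$ by coordinates $\zeta\in\mathbb R^{2d-1}$ in which the unstable manifold is $\{\zeta=0\}$. Then
$$\dot\xi=\omega\xi+O(|z-z_\sigma|^2),\qquad\dot\zeta=J\zeta+O(|z-z_\sigma||\zeta|),$$
where $\|e^{sJ}\|\le1$ for $s\ge0$ in a suitable norm.

On $\Sigma_K$ we have $\xi\ge\sqrt\varepsilon/K$ and $|\zeta|\le C_K\sqrt\varepsilon$. A continuity argument shows that, until $\xi$ reaches a small constant $\rho_0(K)$,
$$\dot\xi\ge\omega\xi/2,\qquad|\zeta|\le2|\zeta(0)|,\qquad\int|z-z_\sigma|\,ds\le C_K\rho_0.$$
The orbit then reaches the chart within a bounded time, at distance $O(\sqrt\varepsilon)$ from the separatrix. Integrating $\dot\xi/\xi=\omega+O(\xi)$ shows that the total time $S$ satisfies $e^{\omega S}\le C_K/\sqrt\varepsilon$.

The orbit does not recross $\partial\Omega$ on the way. For bounded times, $q_1$ is close to $\omega^{-1}p_1(0)\sinh\omega s$, and afterwards $\xi$ dominates $\zeta$. Liouville's theorem and (2.1) now give the statements about $\mu_K$.

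**Step 2 (the past of a point of $B_K$).** Consider the two-sided stationary process given $Z_0=z\in B_K$. Its past is independent of its future, and solves (1.1) after reversal of time and momentum. Let $\Delta_s=Z_{-s}-\varphi_{-s}z$.

Apply variation of constants around the linearization at $z_\sigma$, whose propagator has norm at most $Ce^{\omega|s|}$. For $s\le S+1$, as long as $|\Delta|\le\sqrt\varepsilon$,
$$e^{-\omega s}|\Delta_s|\le C\int_0^s\big(|\varphi_{-s'}z-z_\sigma|+\sqrt\varepsilon+\gamma\big)e^{-\omega s'}|\Delta_{s'}|\,ds'+C\gamma+\delta\Theta,$$
where $\Theta$ is an almost surely finite variable with a fixed law. By Grönwall's inequality, with probability tending to one,
$$\sup_{s\le S+1}|\Delta_s|\le C(\gamma+\delta\Theta)/\sqrt\varepsilon=o(\sqrt\varepsilon).$$
On this event the backward path enters $\mathcal E$ without visiting $A$.

**Step 3 (counting).** Call a time *good* if the path is then in $B_K$, its past is as in Step 2, and its future reaches $A$ before $\partial\Omega$. Each good time belongs to a transition from $\mathcal E$ to $A$. Two good times in the same transition differ by at most $\tau_0+o(1)$, since the tracked past of the later one contains the earlier one. By stationarity,
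$$(\tau_0+o(1))\,\nu(\mathcal E,A)\ge(1-o(1))\int_{B_K}u\,d\pi.\qquad∎$$

Larger frictions need no chaos.

**Lemma 3.4.** *Suppose that the separatrix does not converge to $z_\sigma$ in forward time. If $\gamma\to0$ and $\liminf\gamma/\varepsilon>0$, then $\kappa\to1$.*

*Proof.* Since $\gamma\to0$, the process $(Z-z_\sigma)/\sqrt\varepsilon$, started in a bounded set, converges on bounded time intervals to the linearized Hamiltonian flow. Step 3 above therefore applies to the tube $\{\varphi_sz:z\in\Sigma_K,\ 0<s<1\}$. It suffices to show that $u\to1$ uniformly on this tube. All statements below hold with probability tending to one.

After a bounded time, and without recrossing, the path lies in a narrow cone $|\zeta|\le c\xi$ with $\xi\ge\sqrt\varepsilon$. On this cone $q_1>0$. During the $k$-th subsequent unit of time, the path differs from the linear flow by
$$O(|z-z_\sigma|^2+\gamma|z-z_\sigma|)+o(\sqrt\varepsilon\,e^{\omega k/2}).$$
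By induction it stays in the cone at integer times, and in a slightly wider cone in between. Moreover, $\xi$ grows by a factor at least $e^{\omega/2}$ per step until it exceeds a small constant.

Any limit of these exit points has a Hamiltonian past converging exponentially to $z_\sigma$ in the cone, so it lies on the separatrix. The path then follows the separatrix for any fixed time.

By hypothesis, $\int^\infty|X|^2=\infty$ along the separatrix. So for each fixed $I$, the path accumulates $\int|X|^2\ge I$ at a stopping time that is $O(\log(1/\varepsilon))$ and precedes $T_\partial$. By the supermartingale property of $Y$, at that time $V\le h+C_K\varepsilon-c\gamma I$, outside an event of probability $e^{-c\gamma I/\varepsilon}$. Apply Lemma 3.1 and let $I\to\infty$. ∎

## 4. Spreading and Proof of the Main Theorem

### 4.1 The Spreading Estimate

In this subsection $\varepsilon^d\le\gamma\le\varepsilon$, and $t$ is an integer with
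$$1.9\,d\le\chi t/\log(1/\varepsilon)\le5d. \tag{4.1}$$

Consider $2t$ injective maps $F_k$ on a fixed bounded convex neighborhood of $\overline{\mathcal M}$. Call them *admissible* if $\|F_k-\varphi_1\|_{C^2}\le\varepsilon^{9/10}$ and each $F_k$ multiplies the symplectic form by a constant in $[e^{-\varepsilon},1]$. Write $\Phi$ for their composition and put $\varsigma=\varepsilon^{4/5}$.

**Proposition 4.1 (Spreading).** *There is $\eta_0=\eta_0(d)>0$ with the following property. Fix $K,\chi,\ell,\vartheta$ and $0<\eta\le\eta_0\chi$. Let $r$ be a fixed multiple of $\sqrt\varepsilon$, and let $\tau_0$, and then $\varepsilon$, be small. Suppose that $G\subset\{|w|\le r\}$ is compact and that $\varphi_t(w,0,0)\in\mathcal R(\chi,\eta,\ell,t)$ for all $w\in G$.*

*Then for every admissible sequence there is a set*
$$G'\subset\{|w|\le r+C\varsigma,\ 0\le\tau\le\tau_0,\ 0\le e\le K\varepsilon\},$$
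*depending measurably on the sequence, such that:*

1. *each slice of $G'$ at fixed $(\tau,e)$ has volume at least $(1-\vartheta)|G|$;*
2. *each orbit from $G'$ stays within $\varsigma$ of a Hamiltonian orbit in $\mathcal M$ along which $|X|\ge\varepsilon^{1/100}$;*
3. *$\mathrm{Leb}\big(G'\cap\Phi^{-1}B(z,\delta)\big)\le C\varepsilon^{d-1}\delta^{2d}$ for every $z$.*

The proof is in Appendix B. We now convert it into a bound on $\kappa$.

**Proposition 4.2.** *In the setting of Proposition 4.1, suppose that $\gamma/\varepsilon\to0$ and that $\mu_K(G')\ge g$ for every admissible sequence. Then*
$$\kappa\ge\big((1-\vartheta)^2-o(1)\big)\,g-C\iota^{1/5}.$$

*Proof.* Let $F_k$ be the successive time-one solution maps of (1.1). They multiply the symplectic form by $e^{-\gamma}$. With probability tending to one, the Brownian oscillation on each of the $2t$ unit intervals is at most $\varepsilon^{-1/20}$. On this event the $F_k$ are admissible, and the solutions are equally close to the Hamiltonian flow at intermediate times.

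Start the process from $\mu_K$, and retain the paths with such a noise and with starting point in $G'$. Their law $\mathfrak m_0$ at time $2t$ has mass at least $(1-o(1))g$. By Lemma 3.3 and property 3,
$$\mathfrak m_0(B(z,\delta))\le C\varepsilon^{-1}\delta^{2d}\quad\text{for all }z.$$

Run the process for one more unit of time from a point $z$, and put $W_s=(Z_s-\varphi_sz)/\delta$. Then $dW^q=W^p\,ds$ and $dW^p=b_s\,ds+\sqrt2\,dB$, with $|b_s|\le C(1+|W_s|)$ near $\mathcal M$. Outside an event of probability $\vartheta/2$, we have $\sup_{s\le1}|W_s|\le C$.

Stop the drift at that level. By Girsanov's theorem, the law of $W$ then has a density with bounded second moment with respect to the driftless process. Discard the event, of probability at most $\vartheta/2$, on which this density is large. What remains of the transition kernel has density at most $C\delta^{-2d}$ and is supported in $B(\varphi_1z,C\delta)$.

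We obtain a measure $\mathfrak m\le C\varepsilon^{-1}\mathrm{Leb}$ of mass at least $(1-\vartheta)|\mathfrak m_0|$. Since $Le^{H/\varepsilon}=\gamma d\,e^{H/\varepsilon}$, it also satisfies $\int e^{(H-h)/\varepsilon}d\mathfrak m\le C$.

The retained paths have not met $\partial\Omega$. Indeed, they satisfy $H\le h+C\varsigma$, so a point of contact would lie within $C\sqrt\varsigma$ of $z_\sigma$, contradicting property 2. Thus $\int u\,d\mu_K\ge\int u\,d\mathfrak m$, and we apply Proposition 3.2 and Lemma 3.3. ∎

### 4.2 Proof of the Main Theorem

*Proof of Theorem 2.6.* By (2.2), the first assertion concerns the limit $\kappa\to1$. Necessity follows from Theorem 2.5. For sufficiency, let $\gamma\to0$ and $\gamma/\varepsilon^d\to\infty$, and let $x$ be a chaotic point on the separatrix. By passing to subsequences, we need only consider two cases.

**Step 1 ($\liminf\gamma/\varepsilon>0$).** Suppose that the separatrix converges to $z_\sigma$. It then does so exponentially, because $H>h$ on the punctured center manifold. At a time of order $c\log(1/r)$, the image of $B(x,r)$ lies within $r^{c'}$ of $z_\sigma$. For small $\eta$, this contradicts the bound $|X|\ge\ell^{-1}e^{-\eta t}$ required by Definition 2.2. So Lemma 3.4 applies.

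**Step 2 ($\gamma/\varepsilon\to0$).** Fix $K$, then $\vartheta$, and take $r=C_K\sqrt\varepsilon$ from Lemma 3.3. Apply Definition 2.2 to the ball of radius $Cr$, with $\eta=\eta_0\chi$. The resulting $t$ satisfies (4.1). Projecting along the flow and enlarging $\ell$ gives a set $G$ as in Proposition 4.1 that fills a proportion $1-C\vartheta$ of $\{|w|\le r\}$.

By property 1 and Lemma 3.3, $\mu_K(B_K\setminus G')\le C'_K\vartheta+o(1)$, where $C'_K$ does not depend on $\tau_0$ or $\vartheta$. Since $\iota\to0$, Proposition 4.2 gives
$$\liminf\kappa\ge(1-\vartheta)^2\big(\liminf\mu_K(B_K)-C'_K\vartheta\big).$$
Let $\vartheta\to0$ and then $K\to\infty$.

**Step 3 (the scaling law).** By the first assertion, there is $K$ such that $\kappa\ge1/2$ whenever $\varepsilon,\gamma\le1/K$ and $\gamma\ge K\varepsilon^d$. For $\gamma<K\varepsilon^d$, the monotonicity in Lemma 2.9 gives $\kappa\ge\gamma/(2K\varepsilon^d)$. The upper bound follows from Theorem 2.5 and $\kappa\le1$.

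**Step 4 (two wells).** Let $\mathcal E'$ be the exterior of $\Omega'$. A transition from $A$ to $\mathcal E$ ends with a crossing of $\partial\Omega$, and a transition from $\mathcal E'$ to $A'$ begins with a crossing of $\partial\Omega'$. Apart from a frequency $o(\nu_0)$, both are crossings from $\Omega$ to $\Omega'$ near $\sigma$, and these have frequency at most $\nu_0$. A crossing of both kinds belongs to a transition from $A$ to $A'$. Hence
$$\nu(A,\mathcal E)+\nu(A',\mathcal E')-(1+o(1))\nu_0\le\nu(A,A')\le\nu(A,\mathcal E).$$
The analogue of (2.2) holds because $1-\pi(A)-\pi(A')=o(\pi(A))$. This proves the first assertion for transitions, and Step 3 then gives the second. ∎

## 5. An Unconditional Example

We place a small open Lorentz gas on the separatrix. Its analysis is an instance of the anti-integrable limit [AA].

*Proof of Theorem 2.7.* The upper bound follows from Theorem 2.5, so we prove the lower bound.

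**Step 1 (a flat region).** Using a cutoff at a small scale, replace $U$ near $\sigma$ by its quadratic Taylor polynomial. This change is $C^2$-small and preserves Assumption 2.1. The separatrix now starts along the $q_1$-axis.

Around a point of this segment, make $U$ constant on a tiny ball by a radial cutoff. By symmetry, the separatrix still follows the axis. Choose units in which it crosses the ball at speed $1$ and the ball has radius $2$. Write $y=(q_2,\dots,q_d)$.

**Step 2 (two arrays of scatterers).** Fix a smooth radial bump $b\ge0$ of height $1$, supported in the ball of radius $1/10$, and with no critical points other than its top and its zeros. Take the two hyperplanes orthogonal to the axis at distance $1/2$ from the center of the flat ball.

On each hyperplane, add copies of $b$, narrowed by a large factor $n_*$, at the points $\mathbf c\in n_*^{-1}\mathbb Z^{d-1}$ with $|\mathbf c|\le v_*/4$. The small constant $v_*$ is fixed below. Omit the central bump on the first hyperplane. No new critical value equals $h$, and Assumption 2.1 persists. Until Step 4, constants without a star do not depend on $n_*$.

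Describe a ray approaching the bump $\mathbf c$ by its slope $v=dy/|dq_1|$ and its offset $\xi=n_*(y-\mathbf c)$. Here $y$ is the point where its straight continuation meets the hyperplane. For small $(\xi,v)$, the ray is scattered back without touching a neighboring bump. By scale invariance, its data at a bump $\mathbf c'$ of the opposite array are
$$v'=\Psi(\xi,v),\qquad\xi'=n_*(v'+\mathbf c-\mathbf c')+\Psi_1(\xi,v). \tag{5.1}$$
The functions $\Psi,\Psi_1$ are smooth, vanish at the origin, and do not depend on $n_*$.

By the classical deflection integral, $\partial_\xi\Psi(0,0)$ is a multiple of the identity of modulus $2\int_{\rho_{\min}}^\infty\rho^{-2}(1-2b(\rho))^{-1/2}d\rho>0$, where $b(\rho_{\min})=1/2$. Fix $v_*\ll\xi_*\ll1$ so that the first equation determines a unique $|\xi|\le\xi_*$ whenever $|v|,|v'|\le v_*$.

Take any word $\mathbf c_0,\dots,\mathbf c_n$ of bumps alternating between the arrays, and any $|v_0|\le v_*$ and $|\xi_n|\le\xi_*$. After elimination of the offsets, (5.1) is a fixed-point equation for $(v_1,\dots,v_n)$ with Lipschitz constant $C/n_*$. So there is a unique corresponding orbit. Differentiating (5.1) and using induction, we find:

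- variations with $d\xi_n=0$ satisfy $|d\xi_k|\le C|dv_k|$ and $|dv_{k+1}|\le(C/n_*)|dv_k|$;
- variations with $dv_0=0$ satisfy $|dv_k|\le(C/n_*)|d\xi_k|$ and $|d\xi_k|\le(C/n_*)|d\xi_{k+1}|$.

These two families are Lagrangian and uniformly transverse. The midpoint of any such orbit segment of duration $2t$ therefore lies in $\mathcal R(\chi,\eta,\ell_*,t)$, for every $\eta>0$, with $\chi=c\log n_*$.

Translate both arrays by $O(1/n_*)$ so that the separatrix, which has $v_0=0$, follows an infinite word. In particular, it never returns to the saddle. Let $x$ be a point on it just before the first collision.

**Step 3 (counting).** Let $r=c_*\sqrt\varepsilon$ with $c_*$ small, and let $t=\lceil4d\chi^{-1}\log(1/r)\rceil$. For fixed $v_0$, the offsets $\xi_0$ that follow a given word of length $n$ form a set of diameter at most $C(C/n_*)^n$. This set has volume at least $c(Cn_*)^{-(d-1)n}$, because it is mapped onto $\{|\xi_n|\le\xi_*\}$ with derivative at most $(Cn_*)^n$. Different words give disjoint sets.

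Let $n_0$ be the least integer with $(C/n_*)^{n_0}\le c'_*r$, and put $n=n_0+\lceil Ct\rceil$. Let $G$ consist of the rays with $|v_0|\le c'_*r$ that follow some word of length $n$ beginning with the first $n_0$ letters of the separatrix. For small $c'_*$, this set lies in $\{|w|\le r\}$.

There are at least $(cn_*)^{(d-1)(n-n_0)}$ such words, and $n\le C\log(1/r)/\log n_*$ for small $r$. Therefore
$$|G|\ge c''_*\,r^{2d-2}C^{-n}\ge c'''_*\,\varepsilon^{d-1+\beta'},\qquad\beta'=C/\log n_*.$$
Choose $n_*$ so that $\beta'<\min\{\beta,1\}/8$.

**Step 4 (conclusion).** We claim that $B_2$ contains the box $\{|w|\le2r,\ 0\le\tau\le\tau_0,\ \varepsilon\le e\le2\varepsilon\}$. Flowing back for a fixed time brings a point of this box into the region where $U$ is quadratic, with transverse energy at most $\varepsilon/2$ if $c_*$ is small. Its energy in the unstable mode is then at least $\varepsilon/2$. So it comes from $\{q_1=0\}$ with $p_1\ge\sqrt\varepsilon$, which proves the claim.

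Proposition 4.1 with $\vartheta=1/2$ now gives $\mu_2(G')\ge c\,\varepsilon^{\beta'}$. If $\gamma\ge\varepsilon^{d-6\beta'}$, then $\iota^{1/5}=o(\varepsilon^{\beta'})$. Proposition 4.2 and Lemma 3.4 thus give $\kappa\ge c\,\varepsilon^{\beta'}$ for all small $\varepsilon,\gamma$ in this range. For smaller $\gamma$, Lemma 2.9 gives $\kappa\ge c\,\varepsilon^{7\beta'}\gamma/\varepsilon^d$. ∎

## 6. Conclusion

At vanishing friction, the range of validity of the Eyring–Kramers law depends on the Hamiltonian dynamics in the well. The law cannot hold below $\gamma\asymp\varepsilon$ in separable wells, and it holds exactly for $\gamma\gg\varepsilon^d$ when the separatrix is chaotic. The exponent $d$ is approached arbitrarily closely by explicit smooth potentials.

We have not identified the constant in $\kappa\asymp\gamma/\varepsilon^d$ below the threshold, which we expect to depend on how much of the energy surface is accessible. The corresponding threshold in chaotic wells for the third-order diffusion of [WZ] is also not treated here.

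## Appendix A. Proof of Lemma 2.9

We soften the two sets, so that no boundary regularity is needed. Choose bounded smooth functions $\alpha,\alpha'\ge0$ that are positive exactly on $A$ and $A'$. Place Poisson marks of two types on the path, at rates $\gamma n\alpha(Z)$ and $\gamma n\alpha'(Z)$. Let $\psi(z)$ be the probability that the first mark is of the second type.

The frequency of marks of the first type followed by a mark of the second type is $\nu_n=\gamma n\int\alpha\psi\,d\pi$. Each such pair encloses a transition, and each transition is detected as $n\to\infty$. By Fatou's lemma, $\nu_n\to\nu(A,A')$.

The function $\psi$ is smooth by hypoellipticity, and solves $L\psi=\gamma n(\alpha\psi+\alpha'(\psi-1))$. Define
$$\mathsf Jf=\big(\sqrt\varepsilon\,\nabla_pf,\ \sqrt{n\alpha}\,f,\ \sqrt{n\alpha'}\,(f-1)\big),$$
with norms taken in $L^2(\pi)$.

We test the equation using cutoffs $\theta_R=\theta(H/R)$, which satisfy $X\theta_R=0$. Testing against $\theta_R^2\psi$ shows that $\nabla_p\psi\in L^2(\pi)$. Testing against $\theta_R\psi$ and $\theta_R$ then gives $\|\mathsf J\psi\|^2=\nu_n/\gamma$. For bounded $f$ with $\nabla_pf\in L^2(\pi)$, testing against $\theta_R(f-\psi)$ gives
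$$\langle\mathsf J\psi,\mathsf Jf-\mathsf J\psi\rangle=\gamma^{-1}\lim_{R\to\infty}\int\theta_R\,f\,X\psi\,d\pi. \tag{A.1}$$

If $Xf=0$, the right side vanishes. Then $\|\mathsf J\psi\|\le\|\mathsf Jf\|$, which proves the upper bound.

Now let $\tilde\psi$ correspond to a friction $\tilde\gamma<\gamma$, and let $I$ be the limit in (A.1) for $f=\tilde\psi$. Since $X$ is antisymmetric,
$$\langle\mathsf J\psi,\mathsf J\tilde\psi-\mathsf J\psi\rangle=I/\gamma,\qquad\langle\mathsf J\tilde\psi,\mathsf J\tilde\psi-\mathsf J\psi\rangle=I/\tilde\gamma.$$
Subtracting these identities shows that $I\ge0$. Adding them shows that $\|\mathsf J\tilde\psi\|^2\ge\|\mathsf J\psi\|^2$. Let $n\to\infty$. ∎

## Appendix B. Proof of Proposition 4.1

Write $f\lesssim g$ if $f\le Ce^{C'\eta t}g$, where $C'$ is an absolute constant. This notation absorbs powers of $t$. Only finitely many such factors occur, so by (4.1) we can fix $\eta_0$ to make each of them at most $\varepsilon^{-1/100}$. Note also that $e^{-\chi t/2}=o(\delta)$.

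Time is indexed from $-t$ to $t$. The *reference orbit* of $(w,\tau)$, for $w\in G$ and $0\le\tau\le\tau_0$, is $z_k=\varphi_{t+k}(w,\tau,0)$. Let $D_k=D\varphi_1(z_k)$, with propagators $D_{k,j}$.

### B.1 Linear Estimates

We first lift the splitting to $\mathbb R^{2d}$ for $\tau=0$, and then transport it by $D\varphi_\tau$. The cocycle is triangular with respect to $\mathbb RX\subset\ker dH\subset\mathbb R^{2d}$. Its diagonal blocks are $1,M_1,1$, and its other entries are $O(e^{2\eta|k|})$.

Define $E^s$ by adding to each vector of $N^s$ the multiple of $X$ that makes the $X$-component of its orbit vanish at time $t$. Define $E^u$ from $N^u$ in the same way, using time $-t$.

Let $E^c$ be spanned by $X$ and one solution with $dH=1$. The $N$-component of this solution is obtained by summing the stable part of its forcing from the past and the unstable part from the future. Its $X$-component vanishes at time $0$.

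Summing geometric series, and replacing $\eta$ by an absolute multiple of itself, we obtain projections $P^s,P^c,P^u$ with
$$\begin{aligned}\|D_{k,j}P^s_j\|&\le Ce^{\eta|j|-\frac34\chi(k-j)}&&(k\ge j),\\ \|D_{k,j}P^u_j\|&\le Ce^{\eta|j|-\frac34\chi(j-k)}&&(k\le j),\\ \|D_{k,j}P^c_j\|&\le Ce^{\eta(|j|+|k|)}.\end{aligned} \tag{B.1}$$
We write $P^{cu}=P^c+P^u$ and $P^{cs}=P^c+P^s$.

Suppose that $v_{k+1}=D_kv_k+f_k$ on an interval $[i,j]$ of length at least $t$. For all $k,k'\in[i,j]$, (B.1) gives
$$\begin{aligned}|P^sv_j|+|P^uv_i|&\lesssim e^{-\chi t/2}\|v\|_\infty+\|f\|_\infty,\\ |P^cv_k|&\lesssim|P^cv_{k'}|+\|f\|_\infty,\\ \|v\|_\infty&\lesssim|v_i|+|v_j|+\|f\|_\infty.\end{aligned} \tag{B.2}$$

Next we choose boundary conditions in general position. Apply a random unitary rotation to $w$, and write $w=(a,b)$ with $a,b\in\mathbb R^{d-1}$ symplectically conjugate. Also choose a uniformly random $(d-1)$-plane $\Pi\subset\mathbb R^{2d}$. Consider the three angles

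- between the $b$-plane and $N^s_{-t}$, both viewed in $\ker dH/\mathbb RX$;
- between $\Pi$ and $E^c_t\oplus E^u_t$;
- between $\Pi^\perp$ and $E^u_t$.

Each is almost surely positive, with a law that does not depend on $w$. By the theorems of Fubini and Lusin, some choice makes all three at least $c(\vartheta)$ on a compact set $G_0\subset G$ with $|G_0|\ge(1-\vartheta/2)|G|$, on which the splitting is continuous. For small $\tau_0$, the bounds persist for $0\le\tau\le\tau_0$.

Let $Q,Q^\perp$ be the orthogonal projections onto $\Pi,\Pi^\perp$, and let $\Gamma=(a,\tau,e)$. The angle bounds give
$$\begin{aligned}&\text{at time }-t:&|v|&\lesssim|d\Gamma(v)|+|P^uv|,&|v|&\lesssim|da(v)|+|P^{cu}v|,\\ &\text{at time }t:&|v|&\lesssim|Qv|+|P^{cs}v|,&|v|&\lesssim|Q^\perp v|+|P^sv|.\end{aligned} \tag{B.3}$$

### B.2 Shadowing Preserves Volume

Define $G'$ as the set of points $(a,b',\tau,e)$, with $0\le\tau\le\tau_0$ and $0\le e\le K\varepsilon$, that have the following property. For some $(a,b)\in G_0$ with the same $a$, the $F$-orbit of the point stays within $\varsigma$ of the reference orbit of $((a,b),\tau)$. This condition is closed, jointly in the point and the maps $F_k$. Property 2 is immediate.

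To prove property 1, consider the map on sequences
$$\mathcal N(y)=\big(\Gamma(y_{-t}),\ (y_{k+1}-F_k(y_k))_k,\ Qy_t\big).$$
Let $\mathcal L$ be its derivative at a reference orbit $z$ when $F_k=\varphi_1$. By (B.2) and (B.3), $\mathcal L$ is invertible and $\|\mathcal L^{-1}\|\lesssim1$ in the supremum norm.

On a tube of radius $C\varsigma$ around $z$, we have $D\mathcal N=\mathcal L+O(\varsigma)$. So $\mathcal N$ is injective on the tube. By contraction, the equation $\mathcal N(y)=((a,\tau,e),0,Qz_t)$ has a solution with $\|y-z\|_\infty\lesssim\varepsilon^{9/10}$. For fixed $(a,\tau,e)$, this defines a map $b\mapsto b'$ from a slice of $G_0$ into $G'$.

This map is injective. Two values of $b$ with the same image would give reference orbits that are $2\varsigma$-close and have the same boundary data. They would coincide, by injectivity of $\mathcal N$ for $F_k=\varphi_1$.

Locally, the map is the restriction of $g_2^{-1}\circ g_1$, where
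$$g_1(b)=Q\varphi_{2t}(a,b,\tau,0),\qquad g_2(b')=Q\Phi(a,b',\tau,e).$$
Eliminating the interior variables shows that, up to sign, $\det Dg_1=\det\mathcal L$ and $\det Dg_2=\det D\mathcal N(y)$. These matrices have size $O(t)$ and $\|\mathcal L^{-1}D\mathcal N-\mathrm{Id}\|\lesssim\varsigma$, so the ratio of their determinants is $1+o(1)$. Integrating in $a$ proves property 1.

### B.3 Stable and Unstable Discs

Fix a small slope $\vartheta_0$, and then small constants with $\tau_0\ll\rho_1\ll\rho\ll\vartheta_0$.

The data $(z_0,P^s_0,P^c_0,P^u_0)$ of the reference orbits range in a bounded set. Cover $G_0$ by a bounded number of closed classes, in each of which these data lie within $\rho_1$ of one datum $(z_*,P^s_*,P^c_*,P^u_*)$ of that class. It suffices to prove property 3 for a single class.

Let $j(w)^{-1}$ be the factor by which $D\varphi_t(w,0,0)$ expands volume on the $b$-plane.

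**Lemma B.1.** *Let $y$ be an orbit of an admissible sequence that stays within $\varsigma$ of the reference orbit of $(w,\tau)$.*

1. *For each $\xi\in E^s_*$ with $|\xi|<\rho$, there is an orbit $y'$ on $[0,t]$ such that*
$$P^s_*(y'_0-z_*)=\xi,\qquad y'_t\in y_t+\Pi,\qquad|y'_k-y_k|\le C\rho e^{-\chi k/2}.$$
*The points $y'_0$ form a smooth graph $W^s(y)\ni y_0$ with Lipschitz constant at most $\vartheta_0$. The Jacobian of $\xi\mapsto y'_t$ varies by at most a factor $2$.*
2. *The same holds backward in time, with $E^u_*$ in place of $E^s_*$ and the condition $\Gamma(y'_{-t})=\Gamma(y_{-t})$. It gives a graph $W^u(y)$. Distances between these backward orbits are at most $C$ times their distances at time $0$. The Jacobian of $\xi\mapsto b(y'_{-t})$ is comparable to $j(w)$.*

*Proof.* On $[0,t]$ use the norm $\|v\|=\max_ke^{\chi k/2}|v_k|$. Suppose that $v_{k+1}=D_kv_k+f_k$, and put $f_t=Q^\perp v_t$.

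Sum the stable component from time $0$. Use the last inequality in (B.3) at time $t$, and sum the other components back from there. Then (B.1) gives
$$\|v\|\le C|P^s_*v_0|+C\sum_{k\le t}e^{(\chi/2+C'\eta)k}|f_k|. \tag{B.4}$$
Here $P^s_0$ has been replaced by $P^s_*$, at the cost of an error $C\rho_1\|v\|$ that is absorbed on the left. In particular, the linear boundary value problem defines an invertible operator $\mathcal L^+$.

The nonlinear problem is
$$\mathcal N^+(y')=\big(P^s_*(y'_0-z_*),\ (y'_{k+1}-F_k(y'_k))_k,\ Q^\perp(y'_t-y_t)\big)=(\xi,0,0).$$
On the ball $\|y'-y\|\le C\rho$, write $D\mathcal N^+=\mathcal L^++\sum_kR_k$. The term $R_k$ is the error in the $k$-th equation. It has rank at most $2d$, and it acts on $v_k$ through a matrix of size $O(\varsigma+\rho e^{-\chi k/2})$. By (B.4),
$$\sum_k\|(\mathcal L^+)^{-1}R_k\|\le C(\rho+\sqrt\varepsilon). \tag{B.5}$$
The contraction principle gives $y'$, depending smoothly on $\xi$.

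For the difference $v$ of two solutions, (B.4) gives $\|v\|\le C|\xi-\xi'|$. Summing back from time $t$ gives $|P^{cu}_0v_0|\le C(\rho+\sqrt\varepsilon)\|v\|$. This proves the slope bound.

The trace of an operator of rank at most $2d$ is bounded by $2d$ times its norm. So (B.5) implies that $\det D\mathcal N^+/\det\mathcal L^+=1+O(\rho+\sqrt\varepsilon)$. Eliminating the interior variables shows that
$$|\det D\mathcal N^+|=\frac{\prod_{k\ge0}\det DF_k}{\operatorname{Jac}(\xi\mapsto y'_t)}.$$
The product is $1+o(1)$, which proves the distortion bound.

The backward case is identical, using the first inequality in (B.3). The curvature of $\Gamma$ contributes one more term to (B.5), of the same type as the others. The corresponding determinant is the reciprocal of the Jacobian of $\xi\mapsto b(y'_{-t})$. At the reference orbit it is comparable to $j(w)^{-1}$. ∎

### B.4 Counting Intersections

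Let $S$ be the image at time $0$ of the part of $G'$ belonging to our class.

**Lemma B.2.** *If $W$ is one of the graphs $W^s(y)$, then $\operatorname{vol}_{d-1}(W\cap S)\le Cr^{2d-2}$.*

*Proof.* For $y_0\in W\cap S$, let $\mathsf a(y_0)$ be the $a$-coordinate of $y_{-t}$, and choose a reference pair $(w,\tau)$ for $y$. By the definition of $G'$, $\mathsf a(y_0)$ is also the $a$-coordinate of $w$.

**Step 1 (a Jacobian bound).** In Darboux coordinates, $da_i$ is, up to sign, the symplectic product with $\partial_{b_i}$. Pushed forward to time $0$, the vectors $\partial_{b_i}$ span the tangent space of $W^u(y)$. By Lemma B.1, the volume they span is comparable to $j(w)^{-1}$.

The symplectic pairing between $E^s_*$ and $E^u_*$ is uniformly nondegenerate, because $N^s$ and $N^u$ are uniformly transverse Lagrangian subspaces. The same is true of nearby planes. The maps $F_k$ together preserve the symplectic form up to a factor $1+o(1)$. Hence
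$$\operatorname{Jac}(\mathsf a|_W)(y_0)\ge c/j(w). \tag{B.6}$$

**Step 2 (pieces of the initial disc).** Fix $a$. For $w=(a,b)$ in the class, apply Lemma B.1(2) with $F_k=\varphi_1$ to the reference orbit of $(w,0)$. It gives a set $I(w)\subset\{|b|\le2r\}$ of volume at least $c\,j(w)$, such that $\varphi_t(\{a\}\times I(w)\times\{(0,0)\})$ is a graph over $\{\xi\in E^u_*:|\xi|<\rho\}$.

All these graphs are open subsets of one embedded $(d-1)$-dimensional manifold, and they lie over the same connected ball. Any two of them are therefore equal or disjoint.

**Step 3 (distinct points give distinct pieces).** Suppose that $y_0,y'_0\in W\cap S$ have the same value $a$, and that their reference pairs $(w,\tau),(w',\tau')$ satisfy $I(w)=I(w')$. The points $\zeta=\varphi_t(w,0,0)$ and $\zeta'=\varphi_t(w',0,0)$ then lie on one unstable graph. Moreover,
$$y_0-y'_0=(\zeta-\zeta')+(\tau-\tau')X(z_*)+O(\rho_1)\big(|\zeta-\zeta'|+|\tau-\tau'|\big)+O(\varsigma).$$
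The left side lies in a narrow cone around $E^s_*$. The vector $\zeta-\zeta'$ lies in a narrow cone around $E^u_*$, and $X(z_*)\in E^c_*$. It follows that $|\zeta-\zeta'|+|\tau-\tau'|\le C\varsigma$.

By Lemma B.1(2), both $y$ and $y'$ therefore stay within $C\varsigma$ of a single reference orbit on $[-t,0]$. Their difference $v$ satisfies
$$\|f\|_\infty+|da(v_{-t})|\le C\varsigma\|v\|_\infty,\qquad|v_0|\le2|P^s_0v_0|.$$
The first two lines of (B.2) give $|v_0|+|P^{cu}v_{-t}|\lesssim\varsigma\|v\|_\infty$. The second inequality in (B.3) and the last line of (B.2) then give $\|v\|_\infty\lesssim\varsigma\|v\|_\infty$. Thus $y_0=y'_0$.

**Step 4 (summation).** By the area formula, (B.6), and Steps 2 and 3,
$$\operatorname{vol}_{d-1}(W\cap S)\le C\int_{|a|\le r}\ \sum_{y_0\in W\cap S,\ \mathsf a(y_0)=a}|I(w)|\ da\le Cr^{2d-2}.\qquad∎$$

We can now prove property 3. Let $\Phi^+$ be the map from time $0$ to time $t$, and slice $B(z,\delta)$ by the translates $\Pi'$ of $\Pi$.

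Each point of $\Pi'\cap B(z,\delta)\cap\Phi^+S$ lies in a disc $\Phi^+W^s(y)\subset\Pi'$. This disc is contained in $B(z,2\delta)$, because $e^{-\chi t/2}=o(\delta)$. As in Step 2, any two such discs are equal or disjoint.

By Lemma B.2 and the distortion bound, $\Phi^+S$ occupies a proportion at most $Cr^{2d-2}$ of each disc. Hence
$$\operatorname{vol}_{d-1}\big(\Pi'\cap B(z,\delta)\cap\Phi^+S\big)\le C\varepsilon^{d-1}\delta^{d-1}.$$
Integrating over the translates contributes a factor $C\delta^{d+1}$. Finally, $\det D\Phi=1+o(1)$, and we sum over the classes. ∎

## Appendix C. Proof of Proposition 2.4

Fix $\chi>0$. Let $\mathcal M_\chi$ be the invariant set of Oseledets regular points at which all exponents of $M$ exceed $\chi$ in absolute value. Since $M$ is symplectic, the stable and unstable spaces there are Lagrangian.

The increments of $\log|X(\varphi_kz)|$ are bounded. By Birkhoff's theorem and recurrence, $k^{-1}\log|X(\varphi_kz)|\to0$ as $k\to\pm\infty$, almost everywhere. The standard construction of Pesin sets [BP] then shows that, for each $\eta>0$, the sets $\mathcal R_\ell=\bigcap_t\mathcal R(\chi,\eta,\ell,t)$ cover almost all of $\mathcal M_\chi$ as $\ell\to\infty$.

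By Birkhoff's theorem and monotone convergence, the frequency of visits to $\mathcal R_\ell$ tends to $1$ as $\ell\to\infty$, almost everywhere on $\mathcal M_\chi$. So for each $\vartheta>0$, almost every point of $\mathcal M_\chi$ belongs, for some integer $\ell$, to the set
$$\mathcal Y_\ell=\{z:\ \text{for all }T\ge\ell,\ \varphi_tz\in\mathcal R_\ell\text{ for a proportion at least }1-\vartheta/2\text{ of the integers }t\in[T,2T]\}.$$

By the Lebesgue density theorem, almost every point $x$ is a density point of each of these sets that contains it, simultaneously for all rational $\chi,\eta,\vartheta$. For such $x$, take $T=4d\chi^{-1}\log(1/r)$ and average over the integers $t\in[T,2T]$. For small $r$, some $t$ has the property required in Definition 2.2. ∎
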